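\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ass}[prop]{Assumption}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\numberwithin{equation}{section}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\newcommand{\SO}{\mathrm{SO}(2)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Diophantine pseudorotations and Reeb flows]{Global rigidity of
Diophantine pseudorotations and Reeb flows with bounded derivatives}
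\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that an area-preserving diffeomorphism of the $2$-disc with
Diophantine rotation number on the boundary is smoothly conjugate to a
rotation if and only if the first derivatives of its iterates are bounded.
No closeness to a rotation is assumed, and the statement fails for every
Liouville number. As a consequence, a Reeb flow on the $3$-sphere with two
periodic orbits, Diophantine period ratio and bounded linearised flow is
the Reeb flow of an ellipsoid.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
A \emph{pseudorotation} is an area-preserving diffeomorphism of the closed
disc $D^2$ with a single periodic point. Its \emph{rotation number} is that
of its restriction to~$\partial D^2$. Diffeomorphisms are of class
$C^{\infty}$, and `area-preserving' means that
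$\omega=\rmd x\wedge\rmd y$ is preserved. The basic examples are the
rotations $R_a$ through an angle $2\pi a$, with $a$ irrational. The method
of Anosov and Katok yields many others, among them ergodic ones,
see~\cite{faka04,fasa05}.

Albers, Geiges and Zehmisch~\cite{agz22} realised the pseudorotations of
Fayad--Katok~\cite{faka04} as return maps of Reeb flows on $S^3$ with exactly
two periodic orbits. Conversely, Cristofaro-Gardiner, Hryniewicz, Hutchings
and Liu~\cite{chhl23} proved that every Reeb flow on $S^3$ with two periodic
orbits has a disc-like global surface of section, and that its periods and
rotation numbers are those of an ellipsoid. In both settings one would like
to know when the system actually \emph{is} the linear model. The answer
depends on arithmetic. Write $\|t\|$ for the distance from $t\in\R$ to~$\Z$.

\begin{defn}
A number $a$ is \emph{Diophantine} if there are $c>0$ and $\tau\geq 1$ such
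that $\|qa\|\geq cq^{-\tau}$ for all integers $q\geq 1$. All other irrational
numbers are called \emph{Liouville}.
\end{defn}

Herman~\cite{herm98} asked whether a pseudorotation with Diophantine rotation
number is smoothly conjugate to a rotation, see also~\cite{fakr18}. Hofer has
suggested the corresponding statement for Reeb
flows~\cite[Remark~1.7]{chhl23}. Fayad and Krikorian~\cite{fakr09}, following
Herman, proved linearisability for pseudorotations close to $R_a$ in a high
$C^r$-norm. Our main result is a criterion that involves no closeness
assumption, and only first derivatives.

\begin{thm}
\label{thm:main}
Let $\psi$ be an area-preserving diffeomorphism of $D^2$ whose rotation
number $a$ on the boundary is Diophantine. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\sup_{n\geq 1}\max_{D^2}|D\psi^n|<\infty$.
\item[(ii)] $\psi$ is conjugate to $R_a$ by a quasiconformal homeomorphism.
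\item[(iii)] $\psi$ is conjugate to $R_a$ by an area-preserving
$C^{\infty}$-diffeomorphism.
\end{itemize}
\end{thm}

In particular, the existence of a bi-Lipschitz conjugacy implies the
existence of a smooth one. The arithmetic condition cannot be weakened.

\begin{prop}
\label{prop:liouville}
For every Liouville number $a$ there is a pseudorotation with rotation number
$a$ that satisfies \textup{(i)}, but is not smoothly conjugate to a rotation.
\end{prop}

For the contact version, equip the ellipsoid
\[ E(T_1,T_2):=\Bigl\{(z_1,z_2)\in\C^2\co
\frac{\pi|z_1|^2}{T_1}+\frac{\pi|z_2|^2}{T_2}=1\Bigr\}\]
with the contact form $\frac12\sum_j(x_j\,\rmd y_j-y_j\,\rmd x_j)$.
A contactomorphism is \emph{strict} if it preserves the contact forms.

\begin{thm}
\label{thm:reeb}
Let $\alpha$ be a contact form on $S^3$ whose Reeb flow $\phi_t$ has exactly
two simple periodic orbits, of periods $T_1,T_2$ with $T_1/T_2$ Diophantine.
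Then $(S^3,\alpha)$ is strictly contactomorphic to $E(T_1,T_2)$ if and only
if $\sup_{t\in\R}\max_{S^3}|D\phi_t|<\infty$.
\end{thm}

\begin{rem}
These theorems fall short of deciding the questions of Herman and Hofer. They
reduce each question to a bound on first derivatives, and we do not claim
that this bound holds automatically. For Liouville rotation numbers, the
growth of $|D\psi^n|$ need not even be polynomial, by the mixing examples of
Wang, Yu and Zhou~\cite{wyz26}. For pseudorotations that are only of
class~$C^1$, Liu, Wang and Yu~\cite{lwy26} have non-linearisable examples for
every Diophantine rotation number.
\end{rem}

The model for Theorem~\ref{thm:main} is the theory of circle diffeomorphisms
of Herman~\cite{herm79} and Yoccoz~\cite{yocc84}. There the Schwarzian
derivative shows that the $n$-th iterate is smooth at the length scale
$n^{-1/2}$, whereas closest returns move points by about~$n^{-1}$.
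Interpolation then exploits the gap between these two scales.

On the disc, both estimates have to be found anew. Condition (i) yields a
decomposition into invariant Jordan curves, but \emph{a priori} these need
not be rectifiable, and we have no Schwarzian derivative at our disposal. We
prove that the $n$-th iterate is smooth at the scale $n^{-\sigma}$ near each
invariant curve, for every $\sigma>1/2$. We also prove that $\psi^n$ moves
points by at most $C\|na\|^{\beta}$ for some $\beta>1/2$. This improves, under
condition (i), the exponent $1/2$ in the displacement estimate of Avila,
Fayad, Le Calvez, Xu and Zhang~\cite{aflxz20}. So a gap remains, however
narrow.

The first of these estimates is the main new step. We blow up at points where
it would fail, and obtain a family of maps of the plane that is H\"older
continuous in time with exponent~$\sigma$. For $\sigma>1/2$ such a family is
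determined by its quadratic terms; this is the summation principle behind
Young's integral~\cite{youn36}. The maps are isometric along the limit of
the invariant curve. If that limit is not straight, this removes the
quadratic terms. If it is straight, only a shear survives, and condition (i)
excludes it.

Section~\ref{section:action} contains the displacement estimate, and
Section~\ref{section:jets} the blow-up argument. Theorem~\ref{thm:main} and
Proposition~\ref{prop:liouville} are proved in Section~\ref{section:lin},
and Theorem~\ref{thm:reeb} in Section~\ref{section:reeb}.

\section{The circle action}
\label{section:action}
\subsection{The setting}
The return map of a Reeb flow is area-preserving only on an open disc, so we
treat open and closed discs together.

\begin{ass}
\label{ass:qc}
The set $\Omega\subset\R^2=\C$ is an open or closed round disc centred
at~$0$, and $\psi$ is an area-preserving diffeomorphism of $\Omega$ with
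$\psi(0)=0$. With respect to some smooth Riemannian metric on $\Omega$, the
dilatations of the linear maps $D\psi^n(y)$, $n\in\Z$, $y\in\Omega$, are
uniformly bounded.
\end{ass}

The dilatation of a linear map is the ratio of its singular values. For a
matrix $A\in\SL$, the Euclidean dilatation is $|A|^2=|A^{-1}|^2$. Thus, for
$\Omega=D^2$ the last sentence of the assumption is equivalent to
condition~(i). We shall prove the following statement.

\begin{thm}
\label{thm:general}
Under Assumption~\ref{ass:qc}, the matrix $D\psi(0)$ is conjugate in $\SL$ to
a rotation~$R_a$. If $a$ is Diophantine, there is an area-preserving
diffeomorphism $\varphi$ of $\Omega$ with
$\varphi^{-1}\circ\psi\circ\varphi=R_a$.
\end{thm}

\subsection{Quasiconformal linearisation}
By a theorem of Sullivan~\cite{sull81} and Tukia~\cite{tuki80}, a uniformly
quasiconformal group acting on a surface preserves a measurable conformal
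structure of bounded dilatation. Apply this to the iterates of~$\psi$, and
uniformise by the measurable Riemann mapping theorem. We obtain an
orientation-preserving, locally quasiconformal homeomorphism $h$ from the open
unit disc or from $\C$ onto the interior of $\Omega$, with $h(0)=0$, such that
$h^{-1}\psi h$ is conformal. This map fixes~$0$. Since $\psi$ preserves area,
it is neither a contraction nor an expansion, so
\[ h^{-1}\circ\psi\circ h=R_a\]
for some $a\in\R/\Z$. If $\Omega$ is closed, then $h$ has bounded dilatation
and extends by reflection to a quasiconformal homeomorphism of~$\C$. In that
case $a$ is the rotation number of $\psi|_{\partial\Omega}$.

\begin{lem}
\label{lem:angle}
The matrix $D\psi(0)$ is conjugate in $\SL$ to~$R_a$.
\end{lem}

\begin{proof}
Its powers are bounded, so after a linear change of coordinates it equals
some~$R_b$. A continuous choice of $\arg\psi(z)-\arg z$ on the punctured disc
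then tends to $2\pi b$ as $z\rightarrow 0$. On each invariant curve
$h(\{|z|=s\})$ the time averages of this function converge to $2\pi a$ modulo
$2\pi$, because a lift of $h$ to the universal cover changes the argument by a
bounded amount along that curve. Now let $s\rightarrow 0$.
\end{proof}

From now on $a$ is irrational. The maps
\[ \psi_t:=h\circ R_t\circ h^{-1},\;\;\; t\in\R/\Z,\]
form a continuous circle action with $\psi_{na}=\psi^n$. Each $\psi_t$
preserves area, being a locally uniform limit of iterates of~$\psi$.

Fix a compact invariant set $W=h(\{|z|\leq s_0\})$. If $\Omega$ is closed, we
take $W=\Omega$; otherwise $W$ can be chosen to contain any given compact set
in its interior. There is a constant $K\geq 1$ with
\[ |D\psi^n|\leq K\;\;\;\text{on $W$, for all $n\in\Z$}.\]
We write $B(y,\rho)$ for the intersection of $\Omega$ with the disc of radius
$\rho$ about~$y$. This set is convex, so all iterates are $K$-Lipschitz on it
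whenever it lies in~$W$. The letters $c$ and $C$ denote positive constants
whose value may change from line to line.

\subsection{The displacement estimate}
We use two standard properties of a quasiconformal map on a compact subset of
its domain, see~\cite{aim09}. It is quasisymmetric, and its derivative lies in
$L^p$ for some $p>2$. By H\"older's inequality, the latter gives
$\area(h(E))\leq C\area(E)^{\kappa}$ with $\kappa=1-2/p>0$.

\begin{lem}
\label{lem:displace}
There is a $\beta>1/2$ such that $|\psi_t-\id|\leq C\|t\|^{\beta}$ on~$W$.
\end{lem}

\begin{proof}
It suffices to consider small $t>0$. Given $z$ with $0<|z|=s\leq s_0$, set
\[ A:=\{w\co s(1-t)\leq|w|\leq s\},\;\;\;
E:=\{w\in A\co 0\leq\arg(w/z)\leq 2\pi t\}.\]
The set $E$ has diameter at most $8st$ and contains a disc of radius $st/4$.
Quasisymmetry therefore gives $\diam(h(E))^2\leq C\area(h(E))$.

The sets $\psi_{jt}(h(E))$, $0\leq j<\lfloor 1/t\rfloor$, lie in $h(A)$, have
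equal area, and overlap only in null sets. Hence
\[ \lfloor 1/t\rfloor\area(h(E))\leq\area(h(A))\leq Ct^{\kappa}.\]
As $h(E)$ contains both $h(z)$ and $\psi_t(h(z))$, the lemma follows with
$\beta=(1+\kappa)/2$.
\end{proof}

\subsection{Invariant metrics on orbits}
Let $Z$ be an orbit of the circle action that lies in the interior of $W$
relative to~$\Omega$. Thus $Z$ is the origin, a Jordan curve in the interior
of~$\Omega$, or the boundary of the closed disc. In each case $\psi|_Z$ is
minimal.

A bounded continuous matrix cocycle over a minimal homeomorphism of a compact
space is continuously cohomologous to an orthogonal one. This version of the
Gottschalk--Hedlund theorem can be found in
Coronel--Navas--Ponce~\cite{cnp13}. It provides a continuous map
$P\co Z\rightarrow\SL$ with
\begin{equation}
\label{eqn:P}
P(\psi^n(x))^{-1}\,D\psi^n(x)\,P(x)\in\SO
\;\;\;\text{for all $x\in Z$, $n\in\Z$}.
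\end{equation}
The theorem gives no continuity of $P$ from one orbit to another. For this
reason we shall work near one orbit $Z$ at a time.

\section{Higher derivatives near an orbit}
\label{section:jets}
In this section we prove our substitute for the Schwarzian estimate. It holds
for every irrational~$a$.

\begin{prop}
\label{prop:jets}
For $\sigma>1/2$ and $r\geq 3$ there is a constant $C_0$ such that, for every
$m\geq 1$,
\[ |D^{j+1}\psi^n(y)|\leq(C_0m^{\sigma})^j\]
whenever $1\leq j\leq r$, $0\leq n\leq m$ and
$\dist(y,Z)<1/(C_0m^{\sigma})$.
\end{prop}

\subsection{Rescaling}
Choose $M_0$ such that the $1/M_0$-neighbourhood of $Z$ in $\Omega$ lies
in~$W$. Let $M(m)$ be the least $M\geq M_0$ for which
\[ |D^{j+1}\psi^n(y)|\leq M^j\;\;\;
\text{for $1\leq j\leq r$, $0\leq n\leq m$, $\dist(y,Z)<1/M$}.\]
This condition persists when $M$ is increased. So the proposition says that
$M(m)/m^{\sigma}$ is bounded. Suppose it is not. Then there are
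$m_{\nu}\rightarrow\infty$ such that $M_{\nu}:=M(m_{\nu})\rightarrow\infty$ and
\begin{equation}
\label{eqn:record}
M(m)\leq M_{\nu}\,(m/m_{\nu})^{\sigma}\;\;\;\text{for $1\leq m\leq m_{\nu}$}.
\end{equation}
The defining condition for $M(m_{\nu})$ fails for $M=M_{\nu}/2$. After passing
to a subsequence, we find an index $j_0\in\{1,\ldots,r\}$, times
$n_{\nu}\leq m_{\nu}$, and points $x_{\nu}\in Z$, $y_{\nu}\in\Omega$ with
\begin{equation}
\label{eqn:witness}
|y_{\nu}-x_{\nu}|<2/M_{\nu},\;\;\;
|D^{j_0+1}\psi^{n_{\nu}}(y_{\nu})|>(M_{\nu}/2)^{j_0}.
\end{equation}

In what follows, $s\leq t\leq u$ are dyadic rationals in $[0,1]$. Set
$n(s):=\lfloor sn_{\nu}\rfloor$ and define affine charts along the orbit of
$x_{\nu}$ by
\[ \chi^{\nu}_s(z):=\psi^{n(s)}(x_{\nu})+M_{\nu}^{-1}F^{\nu}_sz,\;\;\;
F^{\nu}_s:=D\psi^{n(s)}(x_{\nu})\,P(x_{\nu}).\]
The matrices $F_s^{\nu}\in\SL$ are uniformly bounded. Consider the rescaled
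iterates
\[ g^{\nu}_{s,t}:=(\chi^{\nu}_t)^{-1}\circ\psi^{n(t)-n(s)}\circ\chi^{\nu}_s,\]
defined on the convex sets $(\chi_s^{\nu})^{-1}(\Omega)$. They preserve area,
fix the origin, and have derivative the identity matrix $I$ there. There is a
constant $K_1$ such that, on any given bounded set, they are $K_1$-Lipschitz
for $\nu$ large.

Let $0<\delta:=t-s\leq 1/2$. For $\nu$ large we have
$n(t)-n(s)\leq 2\delta m_{\nu}$, so (\ref{eqn:record}) gives
\begin{equation}
\label{eqn:block}
|D^{j+1}g^{\nu}_{s,t}(z)|\leq C\delta^{\sigma j}\;\;\;
\text{for $1\leq j\leq r$ and $|z|<c\,\delta^{-\sigma}$},
\end{equation}
with $c,C$ independent of $s,t$ and~$\nu$.

If $Z\neq\partial\Omega$, the domains of the $g^{\nu}_{s,t}$ exhaust
$H:=\R^2$. If $Z=\partial\Omega$, they are bounded by larger and larger
ellipses through the origin. Since $Dg_{s,t}^{\nu}(0)=I$, the tangent line at
the origin does not depend on~$s$. Along a subsequence, the domains then
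converge to one closed half-plane $H$ with $0\in\partial H$.

\begin{lem}
\label{lem:limit}
After passing to a subsequence, there are $C^r$-maps
$g_{s,t}\co H\rightarrow H$ with the following properties.
\begin{itemize}
\item[(i)] If $z_{\nu}\rightarrow z$, then
$D^jg^{\nu}_{s,t}(z_{\nu})\rightarrow D^jg_{s,t}(z)$ for $0\leq j\leq r$.
\item[(ii)] The $g_{s,t}$ are $K_1$-Lipschitz and satisfy
$g_{t,u}\circ g_{s,t}=g_{s,u}$, $g_{s,t}(0)=0$, $Dg_{s,t}(0)=I$ and
$\det Dg_{s,t}=1$.
\item[(iii)] Let $Q_{s,t}$ be the quadratic term of the Taylor expansion of
$g_{s,t}$ at~$0$. As $\delta=t-s\rightarrow 0$ we have, uniformly in~$s$,
\[ Q_{s,t}=O(\delta^{\sigma}),\;\;\;
g_{s,t}=\id+Q_{s,t}+O(\delta^{2\sigma})\]
in the $C^1$-norm on any bounded set.
\item[(iv)] If $Z\neq\{0\}$, there are points $p^k\in H$, $k\geq 1$, with
$|p^k|=1/k$ such that
\[ Dg_{s,t}(p^k_s)\in\SO,\;\;\;\text{where $p^k_s:=g_{0,s}(p^k)$}.\]
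If $Z=\partial\Omega$, the $p^k$ lie on $\partial H$.
\end{itemize}
\end{lem}

\begin{proof}
Given $L$, subdivide $[s,t]$ into dyadic intervals of a length $\delta$ with
$K_1L<c\,\delta^{-\sigma}$. The chain rule and (\ref{eqn:block}) bound
$g^{\nu}_{s,t}$ in $C^{r+1}$ on $\{|z|\leq L\}$, uniformly for large~$\nu$.
The Arzel\`a--Ascoli theorem and a diagonal argument give (i); this includes
boundary points of $H$, since the domains are convex. Part (ii) follows, and
(iii) is Taylor's formula combined with (\ref{eqn:block}) for $j=1,2$.

If $Z$ is a Jordan curve, then for large $\nu$ the connected set
$(\chi^{\nu}_0)^{-1}(Z)$ contains a point $p^{k,\nu}$ of norm $1/k$. We may
assume that $p^{k,\nu}\rightarrow p^k$ for every~$k$. Let $x_s$ and $y_s$ be the
images under $\psi^{n(s)}$ of $x_{\nu}$ and $\chi_0^{\nu}(p^{k,\nu})$,
respectively. These points lie on~$Z$, and $|x_s-y_s|\leq C/M_{\nu}$. By
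(\ref{eqn:P}), the derivative of $g_{s,t}^{\nu}$ at
$g^{\nu}_{0,s}(p^{k,\nu})$ has the form
\[ O_1\,P(x_t)^{-1}P(y_t)\,O_2\,P(y_s)^{-1}P(x_s)\,O_3
\;\;\;\text{with $O_1,O_2,O_3\in\SO$}.\]
As $P$ is uniformly continuous, the limit lies in $\SO$.
\end{proof}

\subsection{The quadratic terms}
Comparing Taylor expansions in $g_{t,u}\circ g_{s,t}=g_{s,u}$, we see that
$Q_{s,u}=Q_{s,t}+Q_{t,u}$.

\begin{lem}
\label{lem:quadratic}
After a rotation of the coordinates $(x,y)$, there are bounded real numbers
$b_{s,t}$ with $b_{s,u}=b_{s,t}+b_{t,u}$ such that
\[ Q_{s,t}(x,y)=(b_{s,t}\,y^2,0)+O(\delta^{2\sigma})\]
on bounded sets. If $H$ is a half-plane, then $\partial H$ is the $x$-axis.
\end{lem}

\begin{proof}
\emph{Case 1: $Z=\{0\}$.} By Lemma~\ref{lem:angle} there is a linear complex
coordinate in which
\[ \psi(z)=\lambda(z+c_1z^2+c_2z\bar{z}+c_3\bar{z}^2+\ldots),\;\;\;
\lambda=\rme^{2\pi\rmi a}.\]
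In $\lambda^{-n}\psi^n$, the three coefficients get multiplied by the sums of
$\lambda^i$, $\lambda^{-i}$ and $\lambda^{-3i}$ over $0\leq i<n$. These sums are
bounded. So $D^2g^{\nu}_{s,t}(0)=O(1/M_{\nu})$, and $Q_{s,t}=0$.

Now let $Z$ be a Jordan curve. Take two of the points from
Lemma~\ref{lem:limit}~(iv), call them $p$ and $p'$, and set
$\Delta_s:=\det(p_s,p'_s)$. We claim that $\Delta_s^2$ is independent of~$s$.

Write $Q=Q_{s,t}$ and $\Sigma(z):=DQ(z)+DQ(z)^T$, which is linear in~$z$.
The matrix
\[ Dg_{s,t}(p_s)=I+DQ(p_s)+O(\delta^{2\sigma})\]
is orthogonal, and $|Q|^2=O(\delta^{2\sigma})$. It follows that
$\Sigma(p_s)=O(\delta^{2\sigma})$, and likewise for~$p_s'$. By Cramer's rule,
$\Delta_s\Sigma=O(\delta^{2\sigma})$. The linear map $Q\mapsto\Sigma$ is
injective, since a tensor $\partial_j\partial_kQ_i$ that is symmetric in $j,k$
and antisymmetric in $i,j$ vanishes. Therefore
\begin{equation}
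\label{eqn:bent}
|\Delta_s|\,|Q_{s,t}|=O(\delta^{2\sigma}).
\end{equation}
On the other hand, $\Delta_t-\Delta_s=O(|Q_{s,t}|+\delta^{2\sigma})$ by
Lemma~\ref{lem:limit}~(iii). Thus
\[ \Delta_t^2-\Delta_s^2=2\Delta_s(\Delta_t-\Delta_s)+(\Delta_t-\Delta_s)^2
=O(\delta^{2\sigma}).\]
Summing over a subdivision of mesh $\delta$, we find that the variation of
$\Delta_s^2$ over any interval is $O(\delta^{2\sigma-1})$. As $2\sigma>1$, the
claim follows.

\emph{Case 2: two of the $p^k$ are linearly independent.} For this pair,
$|\Delta_s|$ is a positive constant. By (\ref{eqn:bent}) the lemma holds with
$b_{s,t}=0$.

\emph{Case 3: all $p^k$ lie on a line through the origin.} This includes the
case $Z=\partial\Omega$, where the line is $\partial H$. Make it the $x$-axis.
By the claim, for each $s$ the points $p_s^k$ lie on a line through the
origin. This is again the $x$-axis, because $p_s^k=p^k+O(1/k^2)$.

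Write $g_{s,t}=(v,w)$. There is a sequence of non-zero points on the $x$-axis,
converging to~$0$, at which $w=0$ and $Dg_{s,t}\in\SO$. The first property gives
$w_{xx}(0)=0$. The second shows that $\partial_xDg_{s,t}(0)$ is antisymmetric,
that is,
\[ v_{xx}=0,\;\;\; w_{xy}=0,\;\;\; v_{xy}=-w_{xx}=0\;\;\;\text{at the origin}.\]
Differentiating $\det Dg_{s,t}=1$ with respect to $y$, we get
$w_{yy}(0)=-v_{xy}(0)=0$. So $Q_{s,t}=(b_{s,t}y^2,0)$ exactly. The $b_{s,t}$ are
additive, and hence bounded by Lemma~\ref{lem:limit}~(iii).
\end{proof}

\begin{lem}
\label{lem:identity}
Every $g_{s,t}$ is the identity map.
\end{lem}

\begin{proof}
The shears $S_{s,t}(x,y):=(x+b_{s,t}y^2,y)$ preserve $H$ and satisfy
$S_{t,u}\circ S_{s,t}=S_{s,u}$. By the two preceding lemmas,
$g_{s,t}=S_{s,t}+O(\delta^{2\sigma})$ on bounded sets.

Fix $s<t$ and $z\in H$. Take a subdivision $s=t_0<\ldots<t_l=t$ of
mesh~$\delta$. The points $z_i:=S_{s,t_i}(z)$ stay in a bounded set independent
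of the subdivision. We have
\[ g_{s,t}(z)-S_{s,t}(z)=\sum_{i=0}^{l-1}\Bigl(
g_{t_{i+1},t}\bigl(g_{t_i,t_{i+1}}(z_i)\bigr)-
g_{t_{i+1},t}\bigl(S_{t_i,t_{i+1}}(z_i)\bigr)\Bigr).\]
The maps $g_{t_{i+1},t}$ are $K_1$-Lipschitz, so the sum is
$O(\delta^{2\sigma-1})$. Letting $\delta\rightarrow 0$, we obtain
$g_{s,t}=S_{s,t}$. This shear is Lipschitz on $H$ only if $b_{s,t}=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:jets}}
The points $z_{\nu}:=(\chi_0^{\nu})^{-1}(y_{\nu})$ are bounded, and we may
assume that they converge. By (\ref{eqn:witness}),
\begin{equation}
\label{eqn:lower}
|D^{j_0+1}g^{\nu}_{0,1}(z_{\nu})|\geq c_0
\end{equation}
for some $c_0>0$. If $j_0<r$, this contradicts Lemmas~\ref{lem:limit}~(i)
and~\ref{lem:identity}.

If $j_0=r$, write $g_{0,1}^{\nu}$ as the composition of the $l$ maps
$g^{\nu}_{i/l,(i+1)/l}$, where $l$ is a large power of~$2$. Expand its
derivative of order $r+1$ by the chain rule. There are $l$ terms that contain
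a derivative of order $r+1$ of one factor. Apart from that, these terms
contain only first derivatives, which tend to~$I$. Every other term contains
a derivative of an order between $2$ and~$r$, and so tends to zero. With
(\ref{eqn:block}) we get
\[ \limsup_{\nu\rightarrow\infty}|D^{r+1}g^{\nu}_{0,1}(z_{\nu})|
\leq C\,l^{1-\sigma r},\]
where $C$ is independent of~$l$. Since $\sigma r>1$, this contradicts
(\ref{eqn:lower}) for $l$ large.\qed

\section{Linearisation}
\label{section:lin}
We now assume that $a$ is Diophantine with exponent~$\tau$. For $N\geq 1$, let
$q=q(N)$ be the largest continued fraction denominator of $a$ not
exceeding~$N$, and $q'>N$ the next one. From $cq^{-\tau}\leq\|qa\|<1/q'$ we get
\begin{equation}
\label{eqn:q}
N\leq Cq(N)^{\tau}.
\end{equation}
The integer $m(N):=\lfloor N/q\rfloor q$ lies in $(N/2,N]$ and satisfies
$\|m(N)a\|<1/q$. So Lemma~\ref{lem:displace} gives
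\begin{equation}
\label{eqn:return}
|\psi^{m(N)}-\id|\leq Cq(N)^{-\beta}\;\;\;\text{on $W$}.
\end{equation}

\subsection{Extending the time interval}
The purpose of this subsection is to turn Proposition~\ref{prop:jets} into a
bound on a fixed neighbourhood of~$Z$, with an exponent independent of~$r$.
The use of interpolation at return times follows~\cite{herm79,yocc84}.

\begin{prop}
\label{prop:cubic}
For every sufficiently large $r$ there are a neighbourhood $U$ of $Z$ in
$\Omega$ and a constant $C$ such that $|D^{r+1}\psi^n|\leq Cn^3$ on $U$ for
all $n\geq 1$. The lower bound on $r$ depends only on $\beta$ and~$\tau$.
\end{prop}

For small $d>0$ set
\[ U(d):=\bigcup_{n\in\Z}\psi^n\bigl(\{y\in\Omega\co\dist(y,Z)<d\}\bigr).\]
This set is invariant and lies within distance $Kd$ of~$Z$. For $y\in U(d)$
and small $\rho$ we have $B(y,\rho)\subset U(d+K\rho)$. We say that
$\mathcal{P}(N,\rho,d)$ holds if
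\[ |D^{j+1}\psi^n|\leq\rho^{-j}\;\;\;
\text{on $U(d)$, for $1\leq j\leq r$ and $0\leq n\leq N$}.\]

\begin{lem}
\label{lem:step}
Let $r\geq 3$. Every sufficiently large integer $L$, depending only on $r$
and~$K$, has the following property. Suppose that $\rho,d$ are small, that
$\mathcal{P}(N,\rho,d+K\rho)$ holds, and that
\[ |\psi^m-\id|\leq(2L)^{-2}\rho\;\;\;\text{on $W$}\]
for some $m\in(N/2,N]$. Then $\mathcal{P}(LN,L^{-3/(r+1)}\rho,d)$ holds.
\end{lem}

\begin{proof}
Put $\eta:=(2L)^{-2}$, $\rho':=\eta^{1/(r+1)}\rho$ and $f:=\psi^m-\id$. For
$y\in U(d)$ we have
\[ |f|\leq\eta^{r/(r+1)}\rho',\;\;\;
|D^{r+1}f|\leq\eta^{r/(r+1)}(\rho')^{-r}\;\;\;\text{on $B(y,\rho')$}.\]
This convex set contains a disc of radius $\rho'/2$. Taylor's formula and the
equivalence of norms on the space of polynomials of degree at most $r$ give
\[ |D^jf(y)|\leq C\eta^{r/(r+1)}(\rho')^{1-j}\;\;\;\text{for $1\leq j\leq r+1$}.\]

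Measure lengths in units of~$\rho'$. Translating source and target to the
origin, we regard the $(r+1)$-jet of an iterate at a point as an element of
the Lie group of $(r+1)$-jets of local diffeomorphisms of $(\R^2,0)$. At every
point of $U(d)$, the jet of $\psi^m$ is within
$C\eta^{3/4}=C(2L)^{-3/2}$ of the identity. For $L$ large, a product of at most
$2L$ such elements lies in a fixed compact neighbourhood of the identity. As
$U(d)$ is invariant, this bounds the jets of $\psi^{lm}$ for $0\leq l\leq 2L$.
The jets of $\psi^{n'}$, $0\leq n'<m$, are bounded by hypothesis.

Every $n\leq LN$ is of the form $lm+n'$. So $\mathcal{P}(LN,\rho'/C_1,d)$
holds with a constant $C_1=C_1(r,K)$. Finally, for $L$ large we have
\[ \rho'/C_1=(2L)^{-2/(r+1)}\rho/C_1\geq L^{-3/(r+1)}\rho.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cubic}]
Fix $\sigma\in(1/2,\beta)$, and let $r\geq 3$ be so large that
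\[ 3\tau/(r+1)<\beta-\sigma.\]
Choose $L$ as in Lemma~\ref{lem:step}, with $L^{-3/(r+1)}\leq 1/2$. Let $N_0$
be a large continued fraction denominator of~$a$. With $C_0$ from
Proposition~\ref{prop:jets}, set $\rho_0:=1/(3K^2C_0N_0^{\sigma})$ and
\[ N_k:=L^kN_0,\;\;\;\rho_k:=L^{-3k/(r+1)}\rho_0,\;\;\;
d_k:=3K\rho_0-K\sum_{i<k}\rho_i\geq K\rho_0.\]
That proposition implies $\mathcal{P}(N_0,\rho_0,d_0)$.

For $q=q(N_k)$ we have $q\geq N_0$. By (\ref{eqn:q}) and (\ref{eqn:return}),
\[ \frac{|\psi^{m(N_k)}-\id|}{\rho_k}\leq Cq^{-\beta}N_0^{\sigma}N_k^{3/(r+1)}
\leq Cq^{\sigma-\beta+3\tau/(r+1)},\]
with $C$ independent of $k$ and~$N_0$. The exponent is negative. If $N_0$ is
large enough, the right-hand side is at most $(2L)^{-2}$ for all~$k$.
Lemma~\ref{lem:step} then yields $\mathcal{P}(N_k,\rho_k,d_k)$ for all $k$ by
induction. In particular, on $U:=U(K\rho_0)$ we have
$|D^{r+1}\psi^n|\leq\rho_k^{-r}\leq CN_k^3$ for $n\leq N_k$. Now take the least
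$k$ with $n\leq N_k$.
\end{proof}

\subsection{Smoothness of the circle action}

\begin{lem}
\label{lem:smooth}
The map $(t,y)\mapsto\psi_t(y)$ is smooth on $\R/\Z\times\Omega$.
\end{lem}

\begin{proof}
Let $B\subset\Omega$ be a compact round disc, with $B=\Omega$ in the closed
case. Choose $W$ with $B$ in its relative interior. Every point of $B$ lies on
an orbit $Z$ to which Proposition~\ref{prop:cubic} applies. By compactness,
for each large $r$ there is a constant $C_r$ with
\[ \|\psi^n\|_{C^{r+1}(B)}\leq C_rn^3\;\;\;\text{for all $n\geq 1$}.\]

If $q$ is a continued fraction denominator, the points $a,2a,\ldots,qa$ are
$2/q$-dense in $\R/\Z$. Given $t$, by (\ref{eqn:q}) we therefore find integers
$1\leq n_k\leq 2^k$ with $\|t-n_ka\|\leq C2^{-k/\tau}$.
Lemma~\ref{lem:displace} shows that
\[ \|\psi^{n_k}-\psi_t\|_{C^0(B)}\leq C2^{-k\beta/\tau}.\]
Interpolating between $C^0$ and $C^{r+1}$, we obtain
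\[ \|\psi^{n_{k+1}}-\psi^{n_k}\|_{C^j(B)}\leq
C2^{-k\,((1-\theta)\beta/\tau-3\theta)},\;\;\;\theta=\frac{j}{r+1}.\]
For any given $j$ this is summable once $r$ is large, and the constants do not
depend on~$t$. So the $\psi_t$ are bounded in $C^j(B)$ for every~$j$. It follows
that $t\mapsto\psi_t$ is continuous in every $C^j(B)$.

Smoothness in $t$ follows by the averaging argument of Bochner and
Montgomery~\cite{bomo45}. Let $\zeta\geq 0$ be a smooth function on $\R/\Z$ of
integral~$1$, supported close to~$0$. Then $G:=\int\zeta(s)\psi_s\,\rmd s$ is
smooth and $C^1$-close to the identity on~$B$, so it embeds $B$ into~$\R^2$.
The expression
\[ G(\psi_t(y))=\int\zeta(s-t)\,\psi_s(y)\,\rmd s\]
is smooth in $(t,y)$. Hence the action is smooth near $t=0$, and by the group
law it is smooth everywhere.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:general} and~\ref{thm:main}}
We now have a smooth area-preserving circle action on $\Omega$ that is free
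away from the origin. By Lemma~\ref{lem:angle} and the equivariant Darboux
theorem, there is an area-preserving chart about $0$ in which $\psi_t=R_t$. Let
$A\co\Omega\rightarrow\R$ be the Hamiltonian function of the action, with sign
and constant chosen such that $A=\pi|z|^2$ in this chart. It has no critical
points other than~$0$, and $A(y)$ is the area enclosed by the orbit of~$y$.

Choose an arc $\rho\mapsto c(\rho)$ from $0$ that crosses all orbits
transversely, satisfies $A(c(\rho))=\pi\rho^2$, and begins as the positive real
axis of the chart. Then
\[ \varphi(\rho\,\rme^{2\pi\rmi t}):=\psi_t(c(\rho))\]
defines a diffeomorphism of $\Omega$ with $\varphi\circ R_t=\psi_t\circ\varphi$.
It preserves $\omega=\rmd A\wedge\rmd t$. This proves
Theorem~\ref{thm:general}.

In Theorem~\ref{thm:main}, the implication from (iii) to (ii) is clear. If
(ii) holds, the iterates of $\psi$ are uniformly quasiconformal. As they
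preserve area, (i) follows. Finally, suppose that (i) holds. Brouwer's theorem
gives a fixed point, which is interior because $a$ is irrational. After an
area-preserving change of coordinates it is the origin. Then
Assumption~\ref{ass:qc} is satisfied, and the angle in
Theorem~\ref{thm:general} is the boundary rotation number. This gives
(iii).\qed

\subsection{Proof of Proposition~\ref{prop:liouville}}
This is a simple instance of the Anosov--Katok construction with prescribed
rotation number, cf.~\cite{fasa05}. Use the coordinates $J=\pi|z|^2$ and
$\theta\in\R/\Z$. Choose disjoint closed concentric annuli $A_k$ in the interior
of $D^2$ that accumulate only at~$\partial D^2$. Let $\zeta_k(J)$ be supported
in the interior of $A_k$ and equal to $1$ near a circle $\{J=J_k\}$. Write
$\varphi_k$ for the time $1$ map of the Hamiltonian function
\[ q^{-5/2}\,\zeta_k(J)\cos(2\pi q\theta),\]
where the integer $q=q_k$ is to be chosen.

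As $q\rightarrow\infty$, the map $\varphi_k$ tends to the identity in $C^1$, and
each $C^j$-norm of $\varphi_k^{\pm1}$ grows at most polynomially in~$q$.
Moreover, $\varphi_k$ commutes with~$R_{p/q}$. Hence
\[ \|\varphi_kR_a\varphi_k^{-1}-R_a\|_{C^k}\leq C_k\,q^{C_k}\,|a-p/q|.\]
Since $a$ is Liouville, we can choose $p/q$ with $q\geq k$ such that this is at
most $2^{-k}$, and such that $|D\varphi_k^{\pm1}|\leq 2$.

Define $\psi$ as $\varphi_kR_a\varphi_k^{-1}$ on $A_k$ and as $R_a$ elsewhere.
This is a smooth pseudorotation with $|D\psi^n|\leq 4$ for all~$n$. For $q_k$
large, the curve
\[ \varphi_k(\{J=J_k\})=\{J=J_k\pm2\pi q_k^{-3/2}\sin(2\pi q_k\theta)\}\]
is an orbit closure whose maximal curvature is of order $q_k^{1/2}$. For a
smooth conjugate of a rotation, the orbit closures near $\partial D^2$ would
have bounded curvature.\qed

\section{Reeb flows}
\label{section:reeb}
We now prove Theorem~\ref{thm:reeb}. The Reeb flow of the ellipsoid
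$E:=E(T_1,T_2)$ is $z_j\mapsto\rme^{2\pi\rmi t/T_j}z_j$, so the condition in the
theorem is necessary. Assume conversely that $D\phi_t$ is bounded. Write
$\gamma_1,\gamma_2$ for the periodic orbits of~$\alpha$, and
$c_1=\{z_2=0\}$, $c_2=\{z_1=0\}$ for those of~$E$.

We need the following facts from~\cite[Theorem~1.5 and
Corollary~1.10]{chhl23}. Each $\gamma_i$ bounds a disc-like global surface of
section whose return map has exactly one periodic point in the open disc. The
transverse rotation numbers of $\gamma_1$ and $\gamma_2$ are $T_1/T_2$ and
$T_2/T_1$, respectively.

\subsection{The complement of a periodic orbit}

\begin{lem}
\label{lem:complement}
For $i=1,2$ there is a strict contactomorphism
$\Psi_i\co S^3\setminus\gamma_i\rightarrow E\setminus c_i$.
\end{lem}

\begin{proof}
By symmetry we may take $i=1$. Let $\Omega$ be the interior of the surface of
section bounded by~$\gamma_1$, and $\lambda$ the restriction of $\alpha$
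to~$\Omega$. The area form $\rmd\lambda$ has total area~$T_1$. By the theorem of
Greene and Shiohama~\cite{grsh79}, we may identify $(\Omega,\rmd\lambda)$ with
the open round disc of that area. We arrange that the fixed point of the
return map $\psi$ is the origin. It corresponds to $\gamma_2$, so $D\psi(0)$ is
conjugate to $R_a$ with $a=T_2/T_1$. This number is Diophantine, being the
reciprocal of a Diophantine number.

Projection along the Reeb vector field identifies $T\Omega$ with
$\ker\alpha|_{\Omega}$, and $D\psi^n$ with the linearised flow on $\ker\alpha$ at
the $n$-th return time. Pulling back a metric on $\ker\alpha$, we see that
Assumption~\ref{ass:qc} holds. By Theorem~\ref{thm:general} we may assume that
$\psi=R_a$.

Write $T\co\Omega\rightarrow\R$ for the return time. The map
$(t,y)\mapsto\phi_t(y)$ identifies $(S^3\setminus\gamma_1,\alpha)$ with the
quotient of $(\R\times\Omega,\rmd t+\lambda)$ by
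\[ (t,y)\longmapsto(t-T(y),R_ay).\]
In particular, $\rmd T=R_a^*\lambda-\lambda$. Let $\lambda_0$ be the standard
rotation-invariant primitive of~$\omega$, and write $\lambda=\lambda_0+\rmd f$.
Then $T=T_2+f\circ R_a-f$, where the constant is found by evaluating at the
origin. In the coordinate $t'=t+f(y)$, the contact form becomes
$\rmd t'+\lambda_0$, and the deck transformation is
$(t',y)\mapsto(t'-T_2,R_ay)$. This is also the description of $E\setminus c_1$
given by the section $\{z_2\in\R^+\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reeb}}
It remains to glue $\Psi_1$ and $\Psi_2$. Being strict, they respect periodic
orbits, so $\Psi_1(\gamma_2)=c_2$ and $\Psi_2(\gamma_1)=c_1$. On
$E\setminus(c_1\cup c_2)$ we have coordinates $s=\pi|z_1|^2/T_1\in(0,1)$ and
$\theta\in\R^2/\Z^2$, in which the contact form is
\[ \langle\mu(s),\rmd\theta\rangle,\;\;\;\mu(s):=\bigl(T_1s,\,T_2(1-s)\bigr).\]
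The strict contactomorphism $G:=\Psi_2\circ\Psi_1^{-1}$ of this set commutes
with the Reeb flow. As $T_1/T_2$ is irrational, it commutes with all
translations in~$\theta$. It therefore preserves $\mu$, and has the form
\[ G(s,\theta)=(s,\theta+v(s))\]
with a smooth function $v\co(0,1)\rightarrow\R^2$.

A map of this form is strict precisely when $\langle\mu,v'\rangle=0$. The
vectors $\mu(s)$ and $\mu'(s)$ are linearly independent. So the solutions $v$
correspond bijectively to smooth functions $k$ on $(0,1)$, via
\[ \langle\mu,v\rangle=k,\;\;\;\langle\mu',v\rangle=k'.\]
Cut off the function $k$ belonging to $G$, so that it vanishes near $s=0$ and
is unchanged near $s=1$. This yields a strict contactomorphism $G'$ equal to
the identity near $c_2$ and to $G$ near~$c_1$. Then $G'\circ\Psi_1$ agrees with
$\Psi_1$ near $\gamma_2$ and with $\Psi_2$ near~$\gamma_1$. Hence it extends to a
strict contactomorphism $S^3\rightarrow E$.\qed

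\begin{thebibliography}{99}

\bibitem{agz22}
P. Albers, H. Geiges and K. Zehmisch,
Pseudorotations of the $2$-disc and Reeb flows on the $3$-sphere,
\textit{Ergodic Theory Dynam. Systems} \textbf{42} (2022), 402--436.

\bibitem{aim09}
K. Astala, T. Iwaniec and G. Martin,
\textit{Elliptic Partial Differential Equations and Quasiconformal Mappings in
the Plane}, Princeton University Press (2009).

\bibitem{aflxz20}
A. Avila, B. Fayad, P. Le Calvez, D. Xu and Z. Zhang,
On mixing diffeomorphisms of the disc,
\textit{Invent. Math.} \textbf{220} (2020), 673--714.

\bibitem{bomo45}
S. Bochner and D. Montgomery,
Groups of differentiable and real or complex analytic transformations,
\textit{Ann. of Math. (2)} \textbf{46} (1945), 685--694.

\bibitem{cnp13}
D. Coronel, A. Navas and M. Ponce,
On bounded cocycles of isometries over minimal dynamics,
\textit{J. Mod. Dyn.} \textbf{7} (2013), 45--74.

\bibitem{chhl23}
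D. Cristofaro-Gardiner, U. Hryniewicz, M. Hutchings and H. Liu,
Contact three-manifolds with exactly two simple Reeb orbits,
\textit{Geom. Topol.} \textbf{27} (2023), 3801--3831.

\bibitem{faka04}
B. Fayad and A. Katok,
Constructions in elliptic dynamics,
\textit{Ergodic Theory Dynam. Systems} \textbf{24} (2004), 1477--1520.

\bibitem{fakr09}
B. Fayad and R. Krikorian,
Herman's last geometric theorem,
\textit{Ann. Sci. \'Ec. Norm. Sup\'er. (4)} \textbf{42} (2009), 193--219.

\bibitem{fakr18}
B. Fayad and R. Krikorian,
Some questions around quasi-periodic dynamics,
in: \textit{Proceedings of the ICM} (Rio de Janeiro, 2018); arXiv:1809.10375.

\bibitem{fasa05}
B. Fayad and M. Saprykina,
Weak mixing disc and annulus diffeomorphisms with arbitrary Liouville rotation
number on the boundary,
\textit{Ann. Sci. \'Ec. Norm. Sup\'er. (4)} \textbf{38} (2005), 339--364.

\bibitem{grsh79}
R. E. Greene and K. Shiohama,
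Diffeomorphisms and volume-preserving embeddings of noncompact manifolds,
\textit{Trans. Amer. Math. Soc.} \textbf{255} (1979), 403--414.

\bibitem{herm79}
M. Herman,
Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des
rotations,
\textit{Publ. Math. IH\'ES} \textbf{49} (1979), 5--233.

\bibitem{herm98}
M. Herman,
Some open problems in dynamical systems,
in: \textit{Proceedings of the ICM} (Berlin, 1998), Doc. Math., Extra
Vol.~II, 797--808.

\bibitem{lwy26}
Z. Liu, J. Wang and P. Yu,
Non-rigid disk pseudo-rotations in $C^1$ and $C^{1,\beta}$,
arXiv:2610.09986.

\bibitem{sull81}
D. Sullivan,
On the ergodic theory at infinity of an arbitrary discrete group of hyperbolic
motions, in: \textit{Riemann Surfaces and Related Topics},
Ann. of Math. Stud. \textbf{97}, Princeton University Press (1981), 465--496.

\bibitem{tuki80}
P. Tukia,
On two-dimensional quasiconformal groups,
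\textit{Ann. Acad. Sci. Fenn. Ser. A I Math.} \textbf{5} (1980), 73--78.

\bibitem{wyz26}
J. Wang, P. Yu and Q. Zhou,
Smooth mixing pseudo-rotations of the disc,
arXiv:2612.39671.

\bibitem{yocc84}
J.-C. Yoccoz,
Conjugaison diff\'erentiable des diff\'eomorphismes du cercle dont le nombre de
rotation v\'erifie une condition diophantienne,
\textit{Ann. Sci. \'Ec. Norm. Sup\'er. (4)} \textbf{17} (1984), 333--359.

\bibitem{youn36}
L. C. Young,
An inequality of the H\"older type, connected with Stieltjes integration,
\textit{Acta Math.} \textbf{67} (1936), 251--282.

\end{thebibliography}

\end{document}
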